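\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Absence of collapse of heavy fermions around a resonant light atom up to mass ratio 7.5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider heavy and light fermions with a resonant zero-range interaction and mass ratio $\kappa$. We prove that for $\kappa\le7.5$ one light atom binds no cluster of heavy atoms at unitarity, whatever their number, so that no Efimov effect of any order occurs. The best published bound valid for all cluster sizes is $\kappa\le2.77$, and the new range contains the $^{161}$Dy-$^{40}$K and $^{40}$K-$^6$Li mixtures. The proof is analytic. It controls slow heavy atoms by the exclusion principle and fast ones by their kinetic energy. In the same range of $\kappa$, a mixture of arbitrary composition has an energy per particle bounded from below if the light atoms have a hard core of any nonzero size.
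\end{abstract}

\maketitle

A resonant Fermi gas is universal only if its energy stays bounded from below when the range of the interaction is sent to zero~\cite{review}. With two species of masses $M>m$ this can fail. A light atom shared by heavy atoms makes them attract each other, and the attraction scales with distance in the same way as their kinetic energy. Which of the two prevails depends on the mass ratio $\kappa=M/m$.

Experiments have reached interspecies Feshbach resonances in $^{161}$Dy-$^{40}$K~\cite{dyk}, $^{40}$K-$^6$Li~\cite{kli} and $^{53}$Cr-$^6$Li~\cite{crli}, where $\kappa=4.03$, $6.64$ and $8.80$, respectively.

For small clusters with one light atom the thresholds are known. The Efimov effect sets in at $\kappa=13.607$ with two heavy atoms~\cite{efimov}, and numerical solutions give $13.384$ with three~\cite{castin} and $13.279$ with four~\cite{bazak}. These values decrease with the size of the cluster, and a calculation at fixed size cannot tell how far the decrease continues.

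For the gas, fixed-node Monte Carlo simulations of 66 particles by Astrakharchik, Giorgini and Boronat~\cite{agb} gave the critical value $\kappa_c=13\pm1$, and traced the instability to clusters of one light and several heavy atoms. Fixed-node energies are upper bounds, so they can reveal a collapse but cannot exclude one. Lower bounds are available in much narrower ranges~\cite{open}. Goto~\cite{goto} proved stability for all particle numbers at $\kappa=1$. For $N$ heavy atoms and one light atom, Correggi \textit{et al.}~\cite{correggi} found a sufficient condition that deteriorates with $N$. Moser and Seiringer~\cite{ms} obtained one that does not, and its numerical evaluation gives $\kappa\le2.77$. None of the three mixtures above satisfies it.

In this Letter we prove stability for every $N$ up to $\kappa=7.5$. We take two ideas from Ref.~\cite{ms}: a reflection in momentum space isolates the attractive part of the exchange interaction, and the kinetic term is shared among the heavy atoms in proportion to their squared momenta. This sharing leaves almost nothing for slow atoms. Our main step is to treat them separately, using the fact that each orbital holds at most one of them.

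The Hamiltonian of $N_h$ heavy and $N_l$ light fermions in free space is
\begin{equation}
H=-\epsilon\sum_{i=1}^{N_h}\nabla_{h,i}^2-b\sum_{j=1}^{N_l}\nabla_{l,j}^2 ,
\end{equation}
with $b=\kappa/(1+\kappa)$ and $\epsilon=1-b$. We set $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass. The interaction enters through the contact condition $\Psi\propto1/r-1/a$ for each heavy-light pair, $a$ being the scattering length.

Our result is that, for $\kappa\le15/2$, $N_l=1$ and any $N_h=N$,
\begin{equation}
H\ge-E_a,\qquad
E_a=\begin{cases}0,&1/a\le0,\\100/a^2,&1/a>0.\end{cases}
\label{main}
\end{equation}
From it we deduce, for the same $\kappa$ and any $N_h$ and $N_l$,
\begin{equation}
H\ge-\pi^2N_h/R^2-N_lE_a ,
\label{bulk}
\end{equation}
provided that no two light atoms come closer than a distance $R>0$. The heavy atoms remain pointlike and the heavy-light interaction keeps zero range.

For $N_l=1$ the model is defined by the standard quadratic form~\cite{correggi,ms}. Let $N\ge2$, the case $N=1$ being elementary. In the center-of-mass frame, fix $\omega>0$ and put
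\[
G^{-1}=\epsilon\sum_{i=1}^Np_i^2+b\Big|\sum_{i=1}^N{\bf p}_i\Big|^2+\omega .
\]
A state is written as $\Psi=\Psi_r+G\sum_i(-1)^{i+1}\xi(\hat p_i)$. Here $\Psi_r\in H^1$, the function $\xi\in H^{1/2}$ is antisymmetric in $N-1$ momenta, and $\hat p_i$ means that ${\bf p}_i$ is omitted. The energy is given by
\begin{align}
\langle H+\omega\rangle&=\int\frac{|\Psi_r|^2}{G}
+N\Big(\Phi[\xi]-\frac{2\pi^2}{a}\|\xi\|^2\Big),\label{form}\\
\Phi[\xi]&=\int L|\xi|^2+(N-1)\int\xi^*({\bf p},q)\,G\,\xi({\bf p}',q),\nonumber
\end{align}
where $q$ stands for $N-2$ momenta and $L=2\pi^2\Delta$, with
\[
\Delta^2=\epsilon(T+bP^2),\quad
T=\frac\omega\epsilon+\sum_{j=1}^{N-1}p_j^2,\quad
{\bf P}=\sum_{j=1}^{N-1}{\bf p}_j .
\]
The form $\Phi$ is continuous on $H^{1/2}$~\cite{ms}. We will show that
\begin{equation}
\Phi[\xi]\ge\frac{2\pi^2\sqrt\omega}{10}\,\|\xi\|^2 .
\label{goal}
\end{equation}
Equation~(\ref{main}) then follows from Eq.~(\ref{form}) with $\omega=100/a^2$ or $\omega\to0$. We first treat $\kappa=15/2$, that is $b=15/17$.

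At fixed $q$, write $T=p^2+Q^2$ and ${\bf P}={\bf p}+{\bf K}$, and define
\[
{\bf c}=\frac{b{\bf K}}{1+b},\qquad
{\bf s}={\bf p}+{\bf c}=\frac{{\bf p}+b{\bf P}}{1+b}.
\]
With $\delta=\epsilon Q^2+(1-b^2)c^2/b$ one has
\[
G^{-1}=s^2+s'^2+2b\,{\bf s}\cdot{\bf s}'+\delta,\quad
\Delta^2=(1-b^2)s^2+\delta .
\]
Let $\bar G=(|{\bf s}'-b{\bf s}|^2+\Delta^2)^{-1}$ be the kernel with ${\bf s}'$ reversed. The quadratic form of $(\bar G-G)/2$ is
\begin{equation}
A[f]=\int_0^\infty\!\!dt\,\Big\langle\Big|\int\! d^3s\,
e^{-t(\delta/2+\epsilon s^2)}\sin({\bf r}\cdot{\bf s})f\Big|^2\Big\rangle ,
\label{sine}
\end{equation}
where the average is over a Gaussian vector ${\bf r}$ of variance $2bt$ per component. The form of $(\bar G+G)/2$ is the same expression with a cosine. Hence $G\ge-A$ and $0\le A\le\bar G$ as operators, and
\begin{equation}
\Phi[\xi]\ge\int L|\xi|^2-{\cal A}[\xi],
\label{odd}
\end{equation}
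where ${\cal A}[\xi]=(N-1)\int dq\,A[\xi(\cdot,q)]$.

To separate slow from fast atoms we use the convex function
\[
\chi_0(x)=\max\Big\{0,\,1-\sqrt{\frac{5x}{4(x+\nu^2)}}\Big\},\qquad\nu^2=0.03 .
\]
It satisfies $-\chi_0'\ge16\chi_0$. Indeed, on its support and with $w=1-\chi_0$,
\[
w'=\frac{5(1-4w^2/5)^2}{8\nu^2w}\ge\frac{1-w}{2\nu^2},
\]
because $1-4w^2/5\ge(1-w)+w/5$. The natural argument of $\chi_0$ is $x=p^2/Q^2$, but the exclusion principle applies to orbitals that do not depend on the other atoms. We therefore use the superposition
\begin{equation}
\chi=\int_0^\infty\frac{d\sigma}\sigma\,W(\sigma Q^2)\,W(\sigma T)\,u_\sigma(p),
\label{chi}
\end{equation}
with $u_\sigma(p)=\chi_0(\sigma p^2/64)$ and $W(z)^2=z^{64}e^{-z}/63!$. Since $\int W^2dz/z=1$, we have $\chi\le1$. Jensen's inequality gives
\begin{align}
\chi&\ge\Big[1+\frac{x^2}{4(1+x)}\Big]^{-32}\chi_0\Big(\frac{x}{1+x/2}\Big)\nonumber\\
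&\ge e^{-8x^2/(1+x)}e^{16x^2/(2+x)}\chi_0(x)\ge\chi_0(x).
\label{chi0}
\end{align}

The proof rests on two estimates, one for the slow and one for the fast atoms:
\begin{align}
{\cal A}[\chi\xi]&\le0.002\int L|\xi|^2,\label{slow}\\
{\cal A}[(1-\chi)\xi]&\le0.91\int L\Big(1-\frac{\omega}{\epsilon T}\Big)|\xi|^2 .\label{fast}
\end{align}
Since ${\cal A}$ is nonnegative, ${\cal A}[\xi]\le22{\cal A}[\chi\xi]+\frac{22}{21}{\cal A}[(1-\chi)\xi]$. Equation~(\ref{odd}) then becomes
\begin{equation}
\Phi[\xi]\ge\int L\Big(\frac1{375}+0.95\frac\omega{\epsilon T}\Big)|\xi|^2 .
\end{equation}
This implies Eq.~(\ref{goal}), because $L\ge2\pi^2\sqrt{\epsilon T}$ and $2\sqrt{0.95/375}>1/10$.

We begin with Eq.~(\ref{slow}). In Eq.~(\ref{sine}) we have $\delta/2+\epsilon s^2=\Delta^2/2+\epsilon^2s^2/2$. The factor $e^{-t\epsilon^2s^2/2}$ results from averaging the sine over a Gaussian shift of ${\bf r}$ with variance $\epsilon^2t$. By convexity, we obtain an upper bound if we drop this factor and raise the variance of ${\bf r}$ to $(1+b^2)t$. Inserting Eq.~(\ref{chi}) and using the Schwarz inequality in $\sigma$, we find
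\begin{multline}
{\cal A}[\chi\xi]\le(N-1)\int dt\int\frac{d\sigma}\sigma\int dq\\
\times\Big\langle\Big|\int d^3p\,u_\sigma\sin(\alpha+\beta)\,\eta\Big|^2\Big\rangle .
\label{slow1}
\end{multline}
Here $\alpha={\bf r}\cdot{\bf p}/(1+b)$, $\beta=b\,{\bf r}\cdot{\bf P}/(1+b)$ and $\eta=W(\sigma T)e^{-t\Delta^2/2}\xi$.

For any orbital $u$ and any antisymmetric $\eta$, the exclusion principle states that
\[
(N-1)\int dq\,\Big|\int d^3p\,u({\bf p})\eta({\bf p},q)\Big|^2\le\|u\|^2\|\eta\|^2 .
\]
The functions $\eta\sin\beta$ and $\eta\cos\beta$ are antisymmetric, since $T$ and ${\bf P}$ are symmetric. At fixed $t$, $\sigma$ and ${\bf r}$, the expression in Eq.~(\ref{slow1}) is thus at most
\begin{multline*}
\big(\|u_\sigma\cos\alpha\|\,\|\eta\sin\beta\|+\|u_\sigma\sin\alpha\|\,\|\eta\cos\beta\|\big)^2\\
\le\|u_\sigma\|^2\|\eta\sin\beta\|^2
+\frac{r\,\|u_\sigma\|\,\|pu_\sigma\|}{\sqrt3\,(1+b)}\|\eta\|^2 .
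\end{multline*}
We used $\sin^2(\phi+\theta)\le\sin^2\phi+\sin\theta$ for angles in $[0,\pi/2]$, and then $|\sin\alpha|\le|\alpha|$.

The remaining integrals are elementary. One has $\|p^ku_\sigma\|^2=4\pi(64\nu^2/\sigma)^{k+3/2}I_k$, with
\begin{align*}
I_0&=\tfrac16+\tfrac54\arctan2-\tfrac23\sqrt5=0.05989\ldots,\\
I_1&=\tfrac7{30}-\tfrac54\arctan2+\tfrac8{15}\sqrt5=0.04196\ldots
\end{align*}
The $\sigma$ integral turns $(64/\sigma)^{3/2}$ and $(64/\sigma)^2$ into $T^{3/2}$ and $T^2$, times factors not exceeding $64^2/(63\cdot62)<1.05$. The $t$ integrals are
\begin{align*}
\int dt\,e^{-t\Delta^2}\langle\sin^2\beta\rangle&=\frac1{\Delta^2}\,\frac{g\rho}{1+2g\rho},\\
\int dt\,e^{-t\Delta^2}\langle r\rangle&=\frac{\sqrt{2(1+b^2)}}{\Delta^3},
\end{align*}
where $\rho=bP^2/(T+bP^2)$ and $g=b(1+b^2)/[\epsilon(1+b)^2]=3855/1024$. With $\epsilon T=(1-\rho)\Delta^2$ we arrive at
\[
{\cal A}[\chi\xi]\le k_1\!\int\! L|\xi|^2\Big[\frac{g\rho(1-\rho)^{3/2}}{1+2g\rho}+k_2(1-\rho)^2\Big],
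\]
\[
k_1=\frac{2.1\,\nu^3I_0}{\pi\epsilon^{3/2}}<0.00516,\quad
k_2=\sqrt{\frac{2g\nu^2I_1}{3bI_0}}<0.245 .
\]
Now $g\rho/(1+2g\rho)\le\sqrt{g\rho/8}\le0.686\sqrt\rho$ and $\sqrt{\rho(1-\rho)}\le\frac54\rho+\frac15(1-\rho)$. The square bracket is therefore at most $0.8575(1-\rho)-0.4753(1-\rho)^2<0.387$. This proves Eq.~(\ref{slow}).

We turn to Eq.~(\ref{fast}). At fixed $q$ we rescale the momenta so that $Q=1$, and define the decreasing function
\[
\Omega(p)=1+\frac{C(p)}{p^2+\nu^2},\qquad
C(p)=\min\Big\{\frac54,\,1+\frac{\nu^2}{p^2}\Big\}.
\]
Equation~(\ref{chi0}) gives $(1-\chi)^2\le Cp^2/(p^2+\nu^2)\le\Omega\,p^2/T$. By the symmetry of $|\xi|^2$, the factor $(N-1)p^2$ can be replaced by $T-\omega/\epsilon$ in the integral over all momenta. It is therefore enough to prove the one-body inequality
\begin{equation}
A[f]\le0.91\int d^3s\,\frac{L\,|f|^2}{\Omega(|{\bf s}-{\bf c}|)} .
\label{one}
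\end{equation}
We do so for any $\delta\ge\epsilon+(1-b^2)c^2$. With ${\bf c}$ along the positive $z$ axis, both sides decompose according to the parities of $f$ in $s_x$ and $s_y$.

Suppose first that $f$ is even in both. Then $A[f]=\bar G[f_o]$, where $f_o$ is the part of $f$ that is odd in $s_z$. By the Schwarz inequality, the integral in Eq.~(\ref{one}) is at least $\int L|f_o|^2/\bar\Omega$. Here $\bar\Omega=(\Omega_++\Omega_-)/2$, and the subscripts $\pm$ refer to $p=|{\bf s}\mp{\bf c}|$.

On the half space $s_z>0$ the kernel of $\bar G[f_o]$ is nonnegative. The Schur test then gives $\bar G[f_o]\le\int(\bar Gh/h)|f_o|^2$ for any $h$ that is odd in $s_z$ and positive there. We choose
\[
h=\frac{s_z}{X_+X_-}=\frac1{4c}\Big(\frac1{X_+}-\frac1{X_-}\Big),\quad
X_\pm=|{\bf s}\mp{\bf c}|^2+\nu^2 .
\]
The convolution of two Lorentzians is
\[
\int d^3s'\,\frac{\bar G({\bf s},{\bf s}')}{X_\pm({\bf s}')}
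=\int_{\Delta+\nu}^\infty\frac{2\pi^2\,d\lambda}{\lambda^2+|b{\bf s}\mp{\bf c}|^2}.
\]
Put $S=s^2+c^2$ and $y=2cs_z\in[0,S]$. We obtain $\bar Gh=2\pi^2bs_zI$, also for $c=0$ by continuity, where
\[
I=\int_{\Delta+\nu}^\infty\frac{d\lambda}{(\lambda^2+b^2s^2+c^2)^2-b^2y^2}.
\]
It remains to show that
\begin{equation}
bI\,\bar\Omega X_+X_-\le0.91\,\Delta .
\label{schur}
\end{equation}

With $X=S+\nu^2$ one has $\bar\Omega X_+X_-=X^2+X-y^2+e$, where $2e=(C_+-1)X_-+(C_--1)X_+$. Since $C_\pm-1\le\frac14\min\{1,0.15/X_\pm\}$,
\[
8e\le X_-\min\{1,0.15/X_+\}+0.15\,X_+/X_- .
\]
At fixed $X_--X_+=2y$ the right side is largest for $X_+=0.15$. Hence
\[
e\le0.0375+\frac{y^2}{0.3+4y}\le0.075+0.3y^2 .
\]
The last step is equivalent to $1.2y(y-0.4)^2+(0.05y^2-0.042y+0.01125)\ge0$, and the quadratic in parentheses has no real root. In terms of $D=(S+17/32)^{1/2}>0.728$ we have $X\le D^2-1/2$, so that
\begin{equation}
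\bar\Omega X_+X_-\le F-0.7y^2,\qquad F=D^4-0.175 .
\label{num}
\end{equation}

Next we bound $I$. We have $\Delta\ge\Delta_0=8D/17$ and $\Delta+\nu\ge d=8B/17$, with $B=D+0.368$. For $\lambda\ge d$ the quantity $Z=\lambda^2+b^2S$ obeys $Z\ge S\ge s_z^2$. The denominator in $I$ thus satisfies
\[
[Z+(1-b^2)c^2]^2-b^2y^2\ge Z^2-\gamma y^2,
\]
where $\gamma=(3b^2-1)/2=193/289$. Also $Z^{-4}\le-\partial_\lambda(7\lambda Z^3)^{-1}$. With $Z_0=d^2+b^2S$, this gives
\begin{equation}
I\le J+\frac{\gamma y^2}{7dZ_0(Z_0^2-\gamma y^2)},\qquad J=\int_d^\infty\frac{d\lambda}{Z^2}.
\label{I}
\end{equation}
In terms of $\zeta=b\sqrt S/d<15/8$,
\begin{equation}
2\zeta^3d^3J=\arctan\zeta-\frac\zeta{1+\zeta^2}
\le\frac{2\zeta^3/3}{1+\frac65\zeta^2+\frac19\zeta^4}.
\label{pade}
\end{equation}
To check this, note that the right side minus the left side vanishes at $\zeta=0$. Its derivative has the sign of $51+30\zeta^2-25\zeta^4$, so it first increases and then decreases. At $\zeta=15/8$ it equals $0.6666\ldots-0.6656\ldots>0$.

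Three polynomial inequalities complete the estimate:
\begin{gather}
BF\le\frac{2.73}b\Big(\frac8{17}\Big)^4D\Big(B^4+\frac{135}{32}SB^2+\frac{5625}{4096}S^2\Big),\label{p1}\\
F\le DBZ_0,\label{p2}\\
F+0.414\,S^2\le\tfrac53Z_0^2 .\label{p3}
\end{gather}
Insert $S=D^2-17/32$ and $Z_0\ge D^2+0.162D-0.384>0$, expand, and round the coefficients down. The right sides exceed the left sides by at least
\begin{gather*}
0.326D^4-0.352D^3-0.221D^2+0.19D+0.064,\\
0.53D^3-0.325D^2-0.142D+0.175,\\
0.252D^4+0.54D^3-0.797D^2-0.208D+0.303,
\end{gather*}
respectively. For $D>0.728$ these are in turn no smaller than
\begin{gather*}
0.4(D-1)^2-0.004(D-1)+0.007,\\
0.056D^2-0.142D+0.175,\\
1.3(D-0.8)^2-0.07|D-0.8|+0.003,
\end{gather*}
as one sees by expanding the first about $D=1$ and the third about $D=0.8$. All three quadratics have negative discriminant.

Equations~(\ref{pade}) and (\ref{p1}) give $J\le\bar J=0.91\Delta_0/(bF)$. Equation~(\ref{p3}) and $y\le S$ give $F-0.7y^2\le\frac53(Z_0^2-\gamma y^2)$. Together with Eq.~(\ref{p2}), this bounds the second term of Eq.~(\ref{I}) by
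\[
\frac{5\gamma b}{21\times0.91}\Big(\frac{17}8\Big)^2\frac{y^2\bar J}{F-0.7y^2}
\le\frac{0.7y^2\bar J}{F-0.7y^2}.
\]
Hence $I\le\bar JF/(F-0.7y^2)$, and Eq.~(\ref{schur}) follows from Eq.~(\ref{num}).

Suppose now that $f$ is odd in $s_x$; the case of $s_y$ is the same. We use $A\le\bar G$. On the half space $s_x>0$ the kernel of $\bar G[f]$ has the form
\[
\int_0^\infty dt\,k_t({\bf s}_\perp,{\bf s}_\perp')\,
e^{-t\epsilon s_z^2}\,e^{-tb(s_z-s_z')^2}\,e^{-t\epsilon s_z'^2},
\]
with $k_t\ge0$. Write $f=\varphi\sqrt{\Omega/L}$. The Brascamp-Lieb-Luttinger inequality~\cite{bll} states that the integral of a product of nonnegative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. We apply it in $s_z$ and $s_z'$, after replacing $\varphi$ by $|\varphi|$ on the half space. The rearrangement preserves $\|\varphi\|$, the Gaussians and $L^{-1/2}$, and it changes $\Omega(|{\bf s}-{\bf c}|)$ into $\Omega(s)$. After a rotation we are in the case already treated, with $c=0$ and the same $\delta$. This proves Eq.~(\ref{one}), and with it Eq.~(\ref{goal}) for $\kappa=15/2$.

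Smaller mass ratios follow by concavity. For $\xi$ of compact support,
\[
\Phi[\xi]=\lim_{\Lambda\to\infty}\Big[4\pi\Lambda\|\xi\|^2
-\frac1N\!\int\! G\,\Big|\sum_i(-1)^i\xi(\hat p_i)\Big|^2\Big],
\]
where the integral is restricted to $p_i<\Lambda$. Since $G^{-1}$ is affine in $b$, the form $\Phi$ is concave in $b$. Equation~(\ref{goal}) holds at $b=0$, where $A=0$, and at $b=15/17$. It therefore holds in between, and extends to all $\xi$ by continuity. The proof of Eq.~(\ref{main}) is complete.

We finally derive Eq.~(\ref{bulk}). The balls of radius $R/2$ centered on the light atoms are disjoint. Let $\phi(r)$ be smooth, equal to $0$ near $r=0$ and to $\pi/2$ from just below $r=R/2$ onward, with maximal slope arbitrarily close to $\pi/R$. The functions
\[
\vartheta_j({\bf r})=\cos\phi(|{\bf r}-{\bf r}^l_j|),\quad
\vartheta_0({\bf r})=\prod_j\sin\phi(|{\bf r}-{\bf r}^l_j|)
\]
satisfy $\sum_{j=0}^{N_l}\vartheta_j^2=1$. The products $\Theta=\prod_i\vartheta_{j(i)}({\bf r}^h_i)$, taken over all assignments $j(i)$, then satisfy $\sum\Theta^2=1$. The standard localization formula~\cite{ims} gives, for normalized $\Psi$,
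\[
\langle\Psi|H|\Psi\rangle\ge\sum_\Theta\langle\Theta\Psi|H|\Theta\Psi\rangle-(\epsilon+b)N_h\max\phi'^2 .
\]
Cross terms between different heavy atoms cancel because $\sum_j\vartheta_j\nabla\vartheta_j=0$.

In $\Theta\Psi$ a heavy atom can touch only the light atom to which it is assigned. Within each group the contact condition and the antisymmetry are preserved. On this state $H$ is thus a sum of $N_l$ Hamiltonians with a single light atom, each bounded by Eq.~(\ref{main}), plus the kinetic energy of the unassigned heavy atoms. This proves Eq.~(\ref{bulk}).

In conclusion, clusters of one light and many heavy atoms, which drive the instability seen in Ref.~\cite{agb}, cannot collapse at any size for $\kappa\le7.5$. Their critical mass ratio lies rigorously between $7.5$ and $13.607$~\cite{correggi}, and the five-body calculation~\cite{bazak} lowers the upper end to $13.279$. For $^{161}$Dy-$^{40}$K and $^{40}$K-$^6$Li, a collapse of the zero-range mixture would require two light atoms to meet. We have not excluded that possibility, since Eq.~(\ref{bulk}) is not uniform in $R$. The interval that remains open contains $^{53}$Cr-$^6$Li. Our proof discards the repulsive, even part of the exchange kernel, and keeping it is a natural way to try to reach that mixture.

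\begin{thebibliography}{99}
\bibitem{review} S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. {\bf 80}, 1215 (2008).
\bibitem{dyk} C. Ravensbergen \textit{et al.}, Phys. Rev. Lett. {\bf 124}, 203402 (2020).
\bibitem{kli} E. Wille \textit{et al.}, Phys. Rev. Lett. {\bf 100}, 053201 (2008).
\bibitem{crli} A. Ciamei \textit{et al.}, Phys. Rev. Lett. {\bf 129}, 093402 (2022).
\bibitem{efimov} V. Efimov, Nucl. Phys. A {\bf 210}, 157 (1973); D. S. Petrov, Phys. Rev. A {\bf 67}, 010703(R) (2003).
\bibitem{castin} Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. {\bf 105}, 223201 (2010).
\bibitem{bazak} B. Bazak and D. S. Petrov, Phys. Rev. Lett. {\bf 118}, 083002 (2017).
\bibitem{agb} G. E. Astrakharchik, S. Giorgini, and J. Boronat, arXiv:1207.2356.
\bibitem{open} Y. Castin, arXiv:2410.20866.
\bibitem{goto} Y. Goto, arXiv:2612.22150.
\bibitem{correggi} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, and A. Teta, Rev. Math. Phys. {\bf 24}, 1250017 (2012).
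\bibitem{ms} T. Moser and R. Seiringer, Commun. Math. Phys. {\bf 356}, 329 (2017).
\bibitem{bll} H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, J. Funct. Anal. {\bf 17}, 227 (1974).
\bibitem{ims} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \textit{Schr\"odinger Operators} (Springer, Berlin, 1987), Sec.~3.1.
\end{thebibliography}

\end{document}
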